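# Optimal estimation of the coefficient matrices of high-dimensional linear processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the coefficient matrices, the innovation covariance and the spectral density matrix of a $p$-dimensional linear process can be estimated from $n$ observations when these matrices have a common but unknown eigenbasis. No sparsity, parametric form or separation of eigenvalues is assumed. For Sobolev smoothness $\beta\ge1$ and all $p\le n$, the minimax squared Frobenius risk per coordinate is of order $p/n+n^{-2\beta/(2\beta+1)}$. It is attained by a semidefinite program whose variables are matrix-valued mixture weights on a grid. Constructing the grid from the data, we obtain a polynomial-time estimator with risk of order $(p/n)^{4\beta/(4\beta+1)}+n^{-2\beta/(2\beta+1)}$. Under the hypergraphic planted clique conjecture, no polynomial-time estimator improves the exponent $4\beta/(4\beta+1)$. The upper bounds extend to second-order source separation with an arbitrary mixing matrix.

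## 1. Introduction

Forecasting a multivariate time series, filtering it or separating it into sources requires estimates of matrices, such as the coefficients of a linear representation or the spectral density. With dimension $p$ and sample size $n$, each sample autocovariance matrix has squared error of order $p/n$ per coordinate, and these errors accumulate over the lags. Most high-dimensional theory removes the difficulty by assuming sparsity or low rank; see Fiecas et al. (2019) and Barigozzi and Farnè (2021).

Liu, Aue and Paul (2015) studied a model that assumes neither. It is the linear process

$$X_t=\sum_{\ell=0}^\infty A_\ell\,\Sigma^{1/2}z_{t-\ell},\qquad A_0=I,\tag{1.1}$$

in which $\Sigma$ and all the $A_\ell$ are diagonal in one unknown orthonormal basis. They derived limiting eigenvalue distributions of sample matrices when $p/n\to c\in(0,\infty)$. Related limits without a common basis are due to Bhattacharjee and Bose (2016) and Deitmar (2024). Namdari, Aue and Paul (2025) inverted such a limit to estimate the joint eigenvalue distribution of the population matrices, assuming that it is supported on a known finite grid. They also suggested reconstructing the spectral density matrix from the eigenvectors of one weighted periodogram, without an error bound, and they left the estimation of the matrices themselves open.

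The obstacle is the joint diagonalization of many noisy matrices, which is also the central step in second-order blind source separation (Belouchrani et al., 1997). Classical perturbation theory requires separated eigenvalues, whereas in (1.1) the $p$ coordinate processes may be arbitrarily similar. He and Kressner (2022) gave a guarantee that needs no separation, but it loses factors polynomial in the dimension. Gilman, Burer and Balzano (2022) showed that a semidefinite relaxation is tight in an unquantified neighborhood of a nondegenerate commuting family.

The present paper determines the optimal rates for this problem. If the coordinate processes have smoothness $\beta$ and $p\le n$, the squared errors per coordinate are as follows.

| Estimator | Order of the worst-case risk |
|---|---|
| Sample autocovariances, optimally truncated | $(p/n)^{2\beta/(2\beta+1)}$ |
| Polynomial-time estimator of this paper | $(p/n)^{4\beta/(4\beta+1)}+n^{-2\beta/(2\beta+1)}$ |
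| Minimax estimator | $p/n+n^{-2\beta/(2\beta+1)}$ |

The first row is the usual balance between a variance $Kp/n$ and a squared bias $K^{-2\beta}$ for $K$ lags. The other two rows come from four contributions.

- We replace the scalar mixture weights of Namdari, Aue and Paul by positive semidefinite matrices summing to the identity. The resulting estimator has stochastic error $(p+K)/n$ in place of $Kp/n$, and it tolerates departures from commutativity.
- We prove a matching minimax lower bound for all $p$ and $n$.
- We construct a suitable grid in polynomial time, with squared error $(p\sqrt K+K)/n$ and no logarithmic loss.
- We show that the resulting exponent is optimal for polynomial-time estimators, assuming the hypergraphic planted clique conjecture. This is the only conditional result in the paper.

Gaps between statistical and computational limits are known for tensor principal components (Zhang and Xia, 2018) and independent component analysis (Auddy and Yuan, 2023). Here a gap arises in estimating the second moments of a Gaussian process under a smoothness assumption.

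Section 2 states the rates. Section 3 introduces the estimator, Section 4 constructs the grid, Section 5 gives extensions, and Section 6 concludes. Proofs are in the Appendix.

## 2. Statistical and computational limits of estimation

We observe $X_1,\dots,X_n$ from (1.1). Fix $\beta\ge1$ and $L\ge2$, and let $\mathcal P_\beta$ be the class of processes satisfying the following assumptions.

**A.1** The entries $z_{jt}$ are independent and real, with mean zero, variance one and $\mathbb E\exp(z_{jt}^2/L^2)\le2$.

**A.2** For some orthonormal basis $u_1,\dots,u_p$ and some $s_i>0$,
$$A_\ell=\sum_i a_{i\ell}u_iu_i^\top,\qquad \Sigma=\sum_i s_i^2u_iu_i^\top.$$

**A.3** With $b_{i\ell}=s_ia_{i\ell}$ and $\psi_i(\zeta)=\sum_\ell b_{i\ell}\zeta^\ell$,
$$\sum_{\ell\ge0}(1+\ell)^{2\beta}b_{i\ell}^2\le L^2,\qquad |\psi_i(\zeta)|\ge1/L\quad\text{for }|\zeta|\le1 .$$

For $\beta=1$, the decay condition is weaker than the summability condition of Namdari, Aue and Paul. The invertibility condition makes the coefficients identifiable from second moments.

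We write $|\cdot|$ for Euclidean and $\ell^2$ norms, $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm. Unless stated otherwise, constants $C$ and those implicit in $\asymp$ depend only on $\beta$ and $L$.

The autocovariance matrices are $\Gamma_k=\sum_i\gamma_{ik}u_iu_i^\top$, where $\gamma_{ik}=\sum_\ell b_{i\ell}b_{i,\ell+k}$. Put $\gamma_i=(\gamma_{ik})_{k\ge0}$. The Cauchy–Schwarz inequality gives $\sum_\ell|b_{i\ell}|\le2L$. Together with Minkowski's inequality, this yields

$$L^{-2}\le|\psi_i(e^{\mathrm i\theta})|^2\le4L^2,\qquad |\gamma_i|\le2L^2,\qquad \sum_{k\ge K}\gamma_{ik}^2\le4L^4K^{-2\beta}.\tag{2.1}$$

The process also has an autoregressive representation $X_t=\sum_{\ell\ge1}\Pi_\ell X_{t-\ell}+\Sigma^{1/2}z_t$. The *target* $\Theta=(\Theta_\ell)_{\ell\ge0}$ is any one of the three sequences

$$(\Gamma_0,\Gamma_1,\Gamma_2,\dots),\qquad(\Sigma,A_1,A_2,\dots),\qquad(\Sigma,\Pi_1,\Pi_2,\dots).$$

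Finite or infinite sequences of matrices are measured by
$$\|\Theta\|_{\rm av}^2=\frac1p\sum_\ell\|\Theta_\ell\|_F^2 .$$
For the first target, Parseval's identity makes the loss equivalent to the integrated squared Frobenius error of the spectral density matrix, divided by $p$.

**Theorem 2.1.** *For each target and all $p,n\ge1$,*
$$\inf_{\hat\Theta}\sup_{\mathcal P_\beta}\mathbb E\|\hat\Theta-\Theta\|_{\rm av}^2\asymp\min\Big\{1,\ \frac pn+n^{-2\beta/(2\beta+1)}\Big\}.$$
*If $p/n$ is bounded away from zero, the estimator attaining the upper bound is computable in polynomial time.*

Uniformly consistent estimation is therefore possible exactly when $p/n\to0$. When $p/n\to c$, the optimal risk is of order $\min(1,c)$, with constants independent of $c$. When $p\le n^{1/(2\beta+1)}$, the rate is the same as for a single scalar series.

Running times refer to randomized algorithms with real arithmetic and Gaussian sampling. As usual, we treat numerical linear algebra and one-dimensional quadrature as exact. An algorithm returns finitely many lags, and the remaining lags are estimated by zero.

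**Theorem 2.2.** *For each target there is an estimator, computable in time polynomial in $p$ and $n$, such that for all $p\le n$*
$$\sup_{\mathcal P_\beta}\mathbb E\|\hat\Theta-\Theta\|_{\rm av}^2\le C\Big\{\Big(\frac pn\Big)^{4\beta/(4\beta+1)}+n^{-2\beta/(2\beta+1)}\Big\}.$$

The converse uses a standard hardness assumption. The following form is implied by Conjecture 1 of Luo and Zhang (2020); see also Zhang and Xia (2018).

**Hypergraphic planted clique conjecture.** Fix $d\ge3$ and $\alpha\in(0,1/2)$. Under $H_0$, each $d$-subset of $V$ vertices is a hyperedge independently with probability $1/2$. Under $H_1$, all $d$-subsets of a uniformly chosen set of $\lfloor V^\alpha\rfloor$ vertices are added. No polynomial-time test has both error probabilities tending to zero as $V\to\infty$.

**Theorem 2.3.** *Assume the hypergraphic planted clique conjecture. Let $p=\lfloor n^a\rfloor$ with $0<a<1$, and let $\varepsilon>0$. For none of the three targets is there a polynomial-time estimator with*
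$$\sup_{\mathcal P_\beta}\mathbb E\|\hat\Theta-\Theta\|_{\rm av}^2=O\big((p/n)^{4\beta/(4\beta+1)}n^{-\varepsilon}\big).$$
*This remains true if the supremum is restricted to Gaussian processes.*

Under the conjecture, Theorems 2.1–2.3 identify the best polynomial-time exponent for every $a\in(0,1)$. It differs from the minimax exponent exactly when $a>1/(4\beta+2)$. For example, if $\beta=1$ and $p=\sqrt n$, the three rates in the table are $n^{-1/3}$, $n^{-2/5}$ and $n^{-1/2}$.

The exponent $4\beta/(4\beta+1)$ is familiar from nonparametric testing (Ingster and Suslina, 2003). It appears here because the efficient procedure works with squared distances between coordinate processes.

## 3. Estimation procedure

Assume $n\ge25$ and choose $K\ge1$ with $pK^2\le n$. Put $m=\lfloor n/5\rfloor$, so that $K\le m$, and define

$$Y_k=\frac1{2m}\sum_{t=1}^m\big(X_{t+k}X_t^\top+X_tX_{t+k}^\top\big),\qquad k=0,\dots,K-1.\tag{3.1}$$

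For any $K$-tuple of matrices $Y$ and any $\mu\in\mathbb R^K$, write $Y(\mu)=\sum_k\mu_kY_k$. Vectors in $\mathbb R^K$ are regarded as elements of $\ell^2$ by appending zeros.

Let $\Lambda=\{\mu_1,\dots,\mu_J\}\subset\mathbb R^K$ be a grid of candidate autocovariance sequences. A scalar weight on $\mu_j$ records how many directions follow that candidate. A matrix weight can also record which directions they are. We therefore solve the semidefinite program

$$\hat M\in\operatorname*{argmin}\Big\{\sum_{j=1}^J\operatorname{tr}\big[M_j\{|\mu_j|^2I-2Y(\mu_j)\}\big]:\ M_j\succeq0,\ \sum_{j=1}^JM_j=I\Big\}.\tag{3.2}$$

If the $M_j$ are orthogonal projections, the objective equals $\sum_k\|Y_k-\sum_j\mu_{jk}M_j\|_F^2$ up to an additive constant. Thus (3.2) relaxes least squares over commuting tuples. It is close to the relaxation of Gilman, Burer and Balzano (2022), but the traces are free and we do not need the relaxation to be tight.

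To pass from autocovariances to coefficients we use Kolmogorov's factorization. For $\mu\in\ell^2$, clip the function $\mu_0+2\sum_{k\ge1}\mu_k\cos k\theta$ to the interval $[L^{-2},4L^2]$. Let $c_k$ be the Fourier coefficients of the logarithm of the result, and put
$$\psi_\mu(\zeta)=\exp\Big(\frac{c_0}2+\sum_{k\ge1}c_k\zeta^k\Big).$$
By A.3 and (2.1), $\psi_{\gamma_i}=\psi_i$. Define $\Phi:\ell^2\to\ell^2$ according to the target.

- For autocovariances, $\Phi$ is the identity.
- For moving-average coefficients, $\Phi_0(\mu)=e^{c_0}$ and $\Phi_\ell(\mu)$, $\ell\ge1$, are the Taylor coefficients of $\psi_\mu/\psi_\mu(0)$.
- For autoregressive coefficients, use $-\psi_\mu(0)/\psi_\mu$ instead.

In each case $\Theta_\ell=\sum_i\Phi_\ell(\gamma_i)u_iu_i^\top$. Moreover, $\Phi$ is $C$-Lipschitz. Indeed, clipping, the logarithm on $[L^{-2},4L^2]$ and Fourier projection are Lipschitz in $L^2$ of the circle. So is exponentiation of functions whose real part is bounded. The estimator is

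$$\hat\Theta_\ell=\sum_{j=1}^J\Phi_\ell(\mu_j)\hat M_j .\tag{3.3}$$

Its error is controlled by a transportation cost. For an orthonormal basis $(u_i)$ and points $\lambda_1,\dots,\lambda_p\in\mathbb R^K$, put

$$R_k=\sum_i\lambda_{ik}u_iu_i^\top,\qquad T(M)=\frac1p\sum_{i,j}(u_i^\top M_ju_i)\,|\lambda_i-\mu_j|^2,\qquad e(\Lambda)^2=\frac1p\sum_i\operatorname{dist}(\lambda_i,\Lambda)^2 .$$

The next result does not assume A.2 or A.3.

**Theorem 3.1.** *Let $X_t=\sum_{\ell\ge0}B_\ell z_{t-\ell}$, where A.1 holds and the real matrices $B_\ell$ satisfy $\sup_\theta\|\sum_\ell B_\ell e^{\mathrm i\ell\theta}\|\le5L$. For any nonrandom $(u_i)$ and $(\lambda_i)$, and any finite grid, which may depend on the data,*
$$\mathbb E\,T(\hat M)\le3\,\mathbb E\,e(\Lambda)^2+12\,\|\mathbb EY-R\|_{\rm av}^2+C\,\frac{p+K}n .$$

For a unit vector $u$ and real numbers $x_j$, the Cauchy–Schwarz inequality and $\sum_j\hat M_j=I$ give

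$$\Big|\sum_jx_j\hat M_ju\Big|^2\le\sum_jx_j^2\,u^\top\hat M_ju.\tag{3.4}$$

Take $u=u_i$ and $x_j=\mu_{jk}-\lambda_{ik}$, and sum over $i$ and $k$. This shows that the estimated autocovariances are within $T(\hat M)^{1/2}$ of $R$ in $\|\cdot\|_{\rm av}$. A failure of simultaneous diagonalizability therefore costs only a constant multiple of the squared distance from the symmetrized autocovariances $\mathbb EY$ to a commuting tuple.

For a process in $\mathcal P_\beta$, we always take $\lambda_i=(\gamma_{i0},\dots,\gamma_{i,K-1})$, so that $R=\mathbb EY$. Then (3.4) with $x_j=\Phi_\ell(\mu_j)-\Phi_\ell(\gamma_i)$, together with (2.1), gives

$$\|\hat\Theta-\Theta\|_{\rm av}^2\le C\,\bar T,\qquad \bar T:=\frac1p\sum_{i,j}(u_i^\top\hat M_ju_i)|\gamma_i-\mu_j|^2\le T(\hat M)+4L^4K^{-2\beta}.\tag{3.5}$$

## 4. Construction of the grid in polynomial time

A net of all possible autocovariance sequences has size exponential in $K$, although only $p$ points matter. To find these points, define $Y'_k$ as in (3.1) with $t=3m+1,\dots,4m$. Write $\operatorname{sym}B=(B+B^\top)/2$ and $\nabla_k(Y)=Y_k\otimes I-I\otimes Y_k$, and set

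$$\hat{\mathcal L}=\operatorname{sym}\sum_k\nabla_k(Y)\nabla_k(Y'),\qquad \hat H_\mu=\operatorname{sym}\sum_k(Y_k-\mu_kI)(Y'_k-\mu_kI).$$

Their population versions $\mathcal L$ and $D_\mu^2$ are given by
$$\mathcal L(u_i\otimes u_j)=|\lambda_i-\lambda_j|^2\,u_i\otimes u_j,\qquad D_\mu u_i=|\lambda_i-\mu|\,u_i .$$

The algorithm uses $\hat{\mathcal L}$ to imitate a random matrix $\sum_i\xi_iu_iu_i^\top$, where $(\xi_i)$ is a smooth Gaussian field evaluated at the unknown points $\lambda_i$. If the field is unusually large at $\lambda_i$, the top eigenvector puts most of its mass on nearby points. A robust mean iteration then locates $\lambda_i$.

Conditioning on a large Gaussian coordinate is a rounding device from tensor decomposition; see Ma, Shi and Steurer (2016). The use of a smooth field is what removes the need for separation.

---

**Algorithm.** Put $\epsilon_0=1/6400$, $C_0=1+8/\epsilon_0^2$ and $\Lambda=\{0\}$. For each $\delta=2^j/n$ with $0\le j\le\lceil\log_2n\rceil$, do the following.

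1. Put $r^2=\delta/\epsilon_0$ and $\mathcal K=(\hat{\mathcal L}+\delta I)/r^2$. Find the covariance of a centered Gaussian symmetric $p\times p$ matrix $\Xi$ such that
$$\mathbb E\,\Xi^2\preceq2I,\qquad(1-\epsilon_0)I-2\mathcal K\ \preceq\ \mathbb E(\Xi\otimes\Xi)\ \preceq\ (I+\mathcal K/2)^{-1}+2\epsilon_0I.\tag{4.1}$$
Skip this $\delta$ if $\mathcal K\not\succeq0$ or no solution is found.
2. Run $\lceil(4p)^{C_0}\log(pn)\rceil$ independent trials of the following steps.
   - (a) Draw $\Xi$, let $v$ be a unit eigenvector for its largest eigenvalue, and set $\mu=0$.
   - (b) Repeat $\lceil\log_2n\rceil$ times: let $w$ minimize $w^\top(\hat H_\mu+\delta I)w$ over $|w-v|\le1/20$, and replace $\mu$ by $(w^\top Y_kw/|w|^2)_{k<K}$. Abandon the trial if $\hat H_\mu+\delta I\not\succeq0$.
   - (c) Add $\mu$ to $\Lambda$.

---

The constraints (4.1) are linear matrix inequalities in the covariance of $\Xi$. All optimization problems in the algorithm are therefore convex and of polynomial size.

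**Theorem 4.1.** *The algorithm runs in polynomial time. For every process in $\mathcal P_\beta$, its output satisfies*
$$\mathbb E\max_{i\le p}\operatorname{dist}(\lambda_i,\Lambda)^2\le C\,\frac{p\sqrt K+K}n .$$

The exponent $C_0$ is an absolute constant, but it is very large. The algorithm shows what polynomial time can achieve and is not meant for direct implementation.

## 5. Consequences and extensions

### 5.1 Eigenspaces, spectral distribution and prediction

Let $\mathcal A\subset\ell^2$ be a set whose boundary is at distance at least $\Delta>0$ from every $\gamma_i$. Applying (3.4) to its indicator gives
$$\frac1p\Big\|\sum_{\mu_j\in\mathcal A}\hat M_j-\sum_{\gamma_i\in\mathcal A}u_iu_i^\top\Big\|_F^2\le\frac{\bar T}{\Delta^2}.$$
The matrix weights therefore estimate those common eigenspaces that are separated.

The numbers $u_i^\top\hat M_ju_i/p$ form a coupling of the joint spectral distribution $p^{-1}\sum_i\delta_{\gamma_i}$ with $p^{-1}\sum_j\operatorname{tr}(\hat M_j)\delta_{\mu_j}$. The squared 2-Wasserstein distance between these measures is thus at most $\bar T$.

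Finally, suppose that the $\hat\Pi_\ell$ are used to predict an independent copy of the process one step ahead. By (2.1), the excess mean squared error per coordinate lies between $L^{-2}$ and $4L^2$ times $p^{-1}\sum_{\ell\ge1}\|\hat\Pi_\ell-\Pi_\ell\|_F^2$.

### 5.2 Unknown smoothness

Suppose that $n^{1/3}\le p\le n$. Run the algorithm with each number of lags up to $K=\lfloor\sqrt{n/p}\rfloor$, pool the grids, and solve (3.2) once with $K$ lags. Since $K\le p$, Theorems 3.1 and 4.1 and (3.5) give the rate of Theorem 2.2 for every $\beta\ge1$. This procedure does not use the value of $\beta$.

### 5.3 Nonorthogonal mixing

In blind source separation one observes $\Omega X_t$, where $\Omega$ is an unknown invertible matrix and the sources are normalized by $\Gamma_0=I$. Let $S=\Omega Y_0\Omega^\top$ be the observed sample covariance. Apply either autocovariance estimator to the whitened data $S^{-1/2}\Omega X_t$. Multiply its output on both sides by $S^{1/2}$, and call the result $\hat\Gamma^\circ$.

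**Proposition 5.1.** *Let $X\in\mathcal P_\beta$ with $\Gamma_0=I$, and let $p/n\to0$. Then $\|\Omega^{-1}\hat\Gamma^\circ\Omega^{-\top}-\Gamma\|_{\rm av}^2$ has, in probability, the upper bound of Theorem 2.1 or 2.2, according to the estimator used. This holds uniformly in $X$ and $\Omega$.*

## 6. Conclusion

A common eigenbasis makes the costs of dimension and of temporal dependence additive. The minimax risk is the rate for one covariance matrix plus the rate for one scalar spectral density. Polynomial-time estimators can realize a definite part of this gain and, under the hypergraphic planted clique conjecture, no more.

Several questions remain. The rates do not identify the exact limiting risk when $p/n\to c$. Our innovations are sub-Gaussian, whereas the limiting spectral theory needs only four moments. It would also be useful to have a practical algorithm with the guarantee of Theorem 4.1.

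## Appendix A. Proofs

### A.1 Bounds on the sampling error

Put $E=Y-\mathbb EY$ and $E'=Y'-\mathbb EY'$. Let $G=(G_k)_{k<K}$ consist of independent $p\times p$ matrices with independent standard normal entries.

We repeatedly use a consequence of Jensen's inequality: increasing the covariance of a centered Gaussian vector cannot decrease the second moment of any seminorm of it.

**Lemma A.1.** *Under the assumptions of Theorem 3.1, every seminorm $\|\cdot\|_*$ on $K$-tuples of $p\times p$ matrices satisfies*
$$\mathbb E\|E\|_*^2\le Cn^{-1}\,\mathbb E\|G\|_*^2 .$$
*The same holds for $E'$. In particular, $\mathbb E\|E_k\|^2\le Cp/n$.*

*Proof.* We may set all but finitely many innovation entries $z_a$ to zero and then pass to the limit in $L^4$. Write $Y=\sum_{a,b}q_{ab}z_az_b$, with tuples $q_{ab}=q_{ba}$. Then
$$E=\sum_{a\ne b}q_{ab}z_az_b+\sum_aq_{aa}(z_a^2-1).$$

We use two standard comparisons, each of which costs a constant factor in the second moment of a seminorm.

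- By decoupling, $z_az_b$ may be replaced in the first sum by $z_az'_b$, where $z'$ is an independent copy (de la Peña and Giné, 1999, Theorem 3.1.1).
- In a linear sum, independent centered variables $\xi_a$ may be replaced by independent symmetric variables $\eta_a$ if $\mathbb P(|\xi_a|>Ct)\le C\,\mathbb P(|\eta_a|>t)$ for all $t>0$. This follows from symmetrization and Lemma 4.6 of Ledoux and Talagrand (1991).

Let $g,g'$ be independent standard Gaussian families. By A.1, the second comparison applies to the pairs $(z_a,g_a)$, $(z'_a,g'_a)$ and $(z_a^2-1,g_ag'_a)$. The two sums are therefore controlled by the off-diagonal and diagonal parts of $\mathcal Q=\sum_{a,b}q_{ab}g_ag'_b$. The diagonal part is the average of $\mathcal Q$ over sign changes of the pairs $(g_a,g'_a)$, and these sign changes preserve the law of $\mathcal Q$. Hence $\mathbb E\|E\|_*^2\le C\,\mathbb E\|\mathcal Q\|_*^2$.

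Let $W,W'$ be the linear processes driven by $g,g'$. Then $\mathcal Q$ is the average of four tuples. Up to transposition, each has the law of
$$\Big(\frac1m\sum_{t=1}^mW_tW_{t+k}'^\top\Big)_{k<K}=\frac1m\mathbf W\mathbf H .$$
Here $\mathbf W=[W_1,\dots,W_m]$, and $\mathbf H$ is the $m\times pK$ matrix with rows $(W_t'^\top,\dots,W_{t+K-1}'^\top)$.

The bound on the transfer function implies that any collection of distinct coordinates of $W$, or of $W'$, has covariance at most $25L^2I$. Given $W'$, the matrix $\mathbf W\mathbf H$ is thus Gaussian with covariance at most $25L^2\|\mathbf H\|^2I$.

Split the rows of $\mathbf H$ by their residue modulo $K$. Within each of the resulting $K$ submatrices, no coordinate of $W'$ is repeated. Consequently,
$$\mathbb E\|\mathbf H\|^2\le CK\big(\lceil m/K\rceil+pK\big)\le Cn .$$
The lemma follows, since the law of $G$ is invariant under transposition. ∎

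For the commuting tuple $R$, put $Q_\mu(E)=\sum_k(R_k-\mu_kI)E_k$. Let $\sigma(E)$ be the least number such that

$$|x^\top Q_\mu(E)y|\le\sigma(E)\,|D_\mu x|\,|y|\qquad\text{for all }\mu\in\mathbb R^K,\ x,y\in\mathbb R^p.\tag{A.1}$$

This is a seminorm. The Cauchy–Schwarz inequality and the limit $\mu=t\nu$, $t\to\infty$, give, respectively,

$$\sigma(E)\le\varrho(E):=\Big\|\sum_kE_k^\top E_k\Big\|^{1/2},\qquad\|E(\nu)\|\le\sigma(E)|\nu|.\tag{A.2}$$

**Lemma A.2.** *Under the assumptions of Theorem 3.1, $\mathbb E\sigma(E)^2\le C(p+K)/n$, and likewise for $E'$.*

*Proof.* By Lemma A.1 it suffices to bound $\sigma(G)$. Choose unit vectors $\nu_{ij}$ with $\lambda_j-\lambda_i=|\lambda_j-\lambda_i|\nu_{ij}$. Then
$$Q_{\lambda_i}(G)=D_{\lambda_i}G^{(i)},\qquad G^{(i)}=\sum_ju_ju_j^\top G(\nu_{ij}).$$
The rows $u_j^\top G(\nu_{ij})$, $j\le p$, are independent standard Gaussian vectors. Each $G^{(i)}$ is therefore a standard Gaussian matrix.

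Given $\mu$, let $\lambda_i$ be a nearest point to it. Then $|\lambda_i-\mu|\le|\lambda_j-\mu|$ and $|\lambda_j-\lambda_i|\le2|\lambda_j-\mu|$ for every $j$. Since $Q_\mu(G)=Q_{\lambda_i}(G)+G(\lambda_i-\mu)$, we obtain
$$\sigma(G)\le2\max_i\|G^{(i)}\|+\sup_{|\nu|=1}\|G(\nu)\| .$$
Gaussian tail bounds and nets of the unit spheres show that the two terms have second moments at most $Cp$ and $C(p+K)$. ∎

Define also
$$\tau(E,E')=\Big\|\sum_kE_kE'_k\Big\|+\Big\|\sum_kE_k\otimes E'_k\Big\| .$$
Sums of the second kind also govern efficient algorithms for tensor principal components (Hopkins, Shi and Steurer, 2015).

**Lemma A.3.** *For a process in $\mathcal P_\beta$, $\mathbb E\tau(E,E')\le Cp\sqrt K/n$.*

*Proof.* We first show that, for fixed matrices $F_k$,

$$\mathbb E\tau(G,F)^2\le Cp\sum_k\|F_k\|^2.\tag{A.3}$$

The sum $\sum_kG_kF_k$ has the law of $G_0(\sum_kF_k^\top F_k)^{1/2}$, which handles the first term.

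For $Z=\sum_kG_k\otimes F_k$ we use a moment comparison from operator space theory; see Haagerup and Thorbjørnsen (1999) and Pisier (2014). Expand $\mathbb E\operatorname{tr}(ZZ^\top)^p$ into words. The expected trace of each Gaussian word is nonnegative by Wick's formula. The trace of the accompanying word in the $F_k$ is at most $p$ times the product of their norms. With $\bar G=\sum_k\|F_k\|G_k$, this gives
$$\mathbb E\|Z\|^{2p}\le p\,\mathbb E\operatorname{tr}(\bar G\bar G^\top)^p\le p^2\Big(\sum_k\|F_k\|^2\Big)^p\,\mathbb E\|G_0\|^{2p}.$$
Since $\mathbb E\|G_0\|^{2p}\le(Cp)^p$, (A.3) follows.

Let $\tilde X$ be the process (1.1) truncated at lag $m$. Let $\tilde E'$ be its centered sample autocovariances on the second block. These involve only innovations after time $2m$, so they are independent of $E$. Applying Lemma A.1 conditionally on $\tilde E'$, then (A.3), and then Lemma A.1 again, we obtain
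$$\mathbb E\tau(E,\tilde E')^2\le C\frac pn\sum_k\mathbb E\|\tilde E'_k\|^2\le CK\frac{p^2}{n^2}.$$

By A.3, $\sum_{\ell>m}|b_{i\ell}|\le L/\sqrt m$. The processes $X^\pm=X+\tilde X\pm\sqrt m\,(X-\tilde X)$ therefore have transfer functions bounded by $5L$. Let $E'^\pm$ denote their centered sample autocovariances on the second block. Polarization gives
$$E'-\tilde E'=\frac{E'^+-E'^-}{4\sqrt m}.$$
Lemma A.1 now yields $\mathbb E\|E'_k-\tilde E'_k\|^2\le Cp/n^2$. Finally, since $K\le\sqrt n$,
$$\mathbb E\tau(E,E'-\tilde E')\le2\sum_k\mathbb E\big(\|E_k\|\,\|E'_k-\tilde E'_k\|\big)\le\frac{CKp}{n^{3/2}}\le\frac{Cp}n .\qquad∎$$

### A.2 Proof of Theorem 3.1

Write $Y=R+E+F$ with $F=\mathbb EY-R$. Because $\sum_jM_j=I$, the objective in (3.2), divided by $p$, equals $T(M)+2U(M)$ up to an additive constant, where
$$U(M)=\frac1p\sum_j\operatorname{tr}\{M_jQ_{\mu_j}(E+F)\}.$$

Note that $pT(M)=\sum_j\|D_{\mu_j}M_j^{1/2}\|_F^2$. Applying (A.1) to the columns of $M_j^{1/2}$ and using Cauchy–Schwarz gives
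$$\sum_j|\operatorname{tr}M_jQ_{\mu_j}(E)|\le\sigma(E)\sum_j\|D_{\mu_j}M_j^{1/2}\|_F\|M_j^{1/2}\|_F\le p\,\sigma(E)\,T(M)^{1/2}.$$
Similarly,
$$\sum_j|\operatorname{tr}M_jQ_{\mu_j}(F)|\le\sum_{j,k}\|(R_k-\mu_{jk}I)M_j^{1/2}\|_F\|F_kM_j^{1/2}\|_F\le p\,\|F\|_{\rm av}\,T(M)^{1/2}.$$
Thus $|U(M)|\le s\,T(M)^{1/2}$ for every feasible $M$, with $s=\sigma(E)+\|F\|_{\rm av}$.

Assigning each $u_iu_i^\top$ to a grid point nearest to $\lambda_i$ gives a feasible point with cost $e^2=e(\Lambda)^2$. By optimality,
$$T(\hat M)-2s\,T(\hat M)^{1/2}\le e^2+2se .$$
Completing the square yields the deterministic bound

$$T(\hat M)^{1/2}\le e(\Lambda)+2\sigma(E)+2\|F\|_{\rm av}.\tag{A.4}$$

The theorem follows from Lemma A.2. If (3.2) is solved only to additive accuracy $p/n$, the right side of (A.4) increases by at most $n^{-1/2}$. ∎

### A.3 Proof of Theorem 4.1

*Approximation of the distance operators.* Put
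$$\bar\sigma=\sigma(E)+\sigma(E'),\qquad\delta_*=2\bar\sigma^2+2\tau(E,E').$$
We claim that every $\delta\ge\delta_*$ and every $\mu$ satisfy

$$\tfrac12\mathcal L\preceq\hat{\mathcal L}+\delta I\preceq\tfrac32\mathcal L+2\delta I,\qquad\tfrac12D_\mu^2\preceq\hat H_\mu+\delta I\preceq\tfrac32D_\mu^2+2\delta I.\tag{A.5}$$

Indeed,
$$\sum_k\nabla_k(R)(E_k\otimes I)=\sum_jQ_{\lambda_j}(E)\otimes u_ju_j^\top,\qquad\mathcal L=\sum_jD_{\lambda_j}^2\otimes u_ju_j^\top .$$
By (A.1), the quadratic form of the first operator at a unit vector $x$ is at most $\sigma(E)|\mathcal L^{1/2}x|$ in absolute value. The same holds with the tensor factors exchanged, and likewise for $E'$. Also, $\|\sum_k\nabla_k(E)\nabla_k(E')\|\le2\tau(E,E')$. Therefore
$$|x^\top(\hat{\mathcal L}-\mathcal L)x|\le2\bar\sigma|\mathcal L^{1/2}x|+2\tau(E,E')\le\tfrac12x^\top\mathcal Lx+\delta_* .$$
In the same way, for unit $x\in\mathbb R^p$,
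$$|x^\top(\hat H_\mu-D_\mu^2)x|\le\bar\sigma|D_\mu x|+\tau(E,E')\le\tfrac12|D_\mu x|^2+\delta_* .$$
This proves (A.5). From now on we condition on the data and fix $\delta\ge\delta_*$.

*Feasibility of (4.1).* The Gaussian kernel is positive definite. Hence there is a centered Gaussian vector $(\xi_i)$ with $\mathbb E\xi_i\xi_j=\exp(-|\lambda_i-\lambda_j|^2/r^2)$. The matrix $\Xi_0=\sum_i\xi_iu_iu_i^\top$ satisfies
$$\mathbb E\Xi_0^2=I,\qquad\mathbb E(\Xi_0\otimes\Xi_0)=\exp(-\mathcal L/r^2).$$
By (A.5), $\mathcal L/r^2\preceq2\mathcal K$ and $I+\mathcal K/2\preceq(1+\epsilon_0)(I+\mathcal L/r^2)$. Since inversion reverses the semidefinite order,
$$I-2\mathcal K\preceq\exp(-\mathcal L/r^2)\preceq(I+\mathcal L/r^2)^{-1}\preceq(I+\mathcal K/2)^{-1}+\epsilon_0I .$$

Thus $\Xi_0$ satisfies (4.1) with slack $\epsilon_0$. After adding a small multiple of the identity to its covariance, we see that the feasible set contains a ball of inverse polynomial radius. The first constraint confines the feasible set to a ball of polynomial radius. The ellipsoid method therefore finds a feasible point within a polynomial time bound. The same time bound is imposed for all other $\delta$.

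*Localization of the top eigenvector.* Let $\Xi$ be any feasible Gaussian matrix, and fix $i$. For $x\in\mathbb R^p$, let $x_{\rm far}$ be its projection on the span of those $u_j$ with $|\lambda_j-\lambda_i|>2r$.

Put $\xi=u_i^\top\Xi u_i$ and $s^2=\mathbb E\xi^2$. Evaluating (4.1) and (A.5) at $u_i\otimes u_i$ gives $s^2\ge1-5\epsilon_0$. Gaussian regression yields
$$\Xi=\xi B+\Xi',\qquad B=s^{-2}\,\mathbb E(\xi\Xi),$$
where $\Xi'$ is independent of $\xi$ and $\mathbb E\Xi'^2\preceq2I$.

By (A.5), $(I+\mathcal K/2)^{-1}\preceq(I+\mathcal L/4r^2)^{-1}$. For every unit vector $v$, the upper bound in (4.1), evaluated at $u_i\otimes v$, therefore gives

$$s^2\,v^\top Bv\le\sum_j\frac{(u_j^\top v)^2}{1+|\lambda_i-\lambda_j|^2/4r^2}+2\epsilon_0\le1-\tfrac12|v_{\rm far}|^2+2\epsilon_0.\tag{A.6}$$

A centered Gaussian symmetric matrix with $\mathbb E\Xi'^2\preceq2I$ satisfies $\mathbb P(\|\Xi'\|\ge t)\le2pe^{-t^2/4}$ (Tropp, 2012, Theorem 4.1). Take $t=2\sqrt{\log4p}$. The standard normal tail at $x\ge2$ is at least $e^{-x^2}$, and $s^2\ge1/2$. Hence
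$$\mathbb P\big(\xi\ge t/\epsilon_0,\ \|\Xi'\|\le t\big)\ge\tfrac12e^{-2t^2/\epsilon_0^2}\ge(4p)^{-C_0}.$$

On this event the top eigenvector satisfies $\xi\le v^\top\Xi v\le\xi\,v^\top Bv+t$, so $v^\top Bv\ge1-\epsilon_0$. Then (A.6) gives $|v_{\rm far}|^2\le16\epsilon_0$, that is, $|v_{\rm far}|\le1/20$.

*Convergence of step (b).* Suppose that $|v_{\rm far}|\le1/20$, and let $e=|\mu-\lambda_i|$ be the current error. The vector $v_0=v-v_{\rm far}$ is feasible in step (b), and $|D_\mu v_0|\le e+2r$. By (A.5), the minimizer satisfies
$$|D_\mu w|^2\le3(e+2r)^2+4\delta\le4(e+2r)^2 .$$
The final bound remains valid if the minimum is found only to additive accuracy $\delta$.

We have $0.95\le|w|\le1.05$ and $|w_{\rm far}|\le1/10$. It follows that
$$|D_{\lambda_i}w|\le|D_\mu w|+e|w|\le4(e+r).$$
The new iterate $\mu^+$ obeys
$$|w|^2(\mu^+-\lambda_i)=\sum_j(u_j^\top w)^2(\lambda_j-\lambda_i)+(w^\top E_kw)_{k<K}.$$
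The points within distance $2r$ of $\lambda_i$ contribute at most $2r|w|^2$ to the norm of the sum. By Cauchy–Schwarz, the other points contribute at most $|w_{\rm far}||D_{\lambda_i}w|\le0.4(e+r)$. By (A.2), the last term has norm at most $\sigma(E)|w|^2\le r|w|^2$. Hence
$$|\mu^+-\lambda_i|\le3r+\tfrac12(e+r).$$
The initial error is at most $2L^2$. After $\lceil\log_2n\rceil$ iterations, the error is at most $7r+2L^2/n$.

*Completion of the argument.* If $\delta_*\le1$, the algorithm tries some $\delta\in[\delta_*,2\delta_*+1/n]$. A union bound shows that, with probability at least $1-1/n$, every $i$ has a successful trial for this $\delta$. In all cases $\operatorname{dist}(\lambda_i,\Lambda)\le2L^2$, because $0\in\Lambda$. Consequently, whatever the value of $\delta_*$,

$$\mathbb E\Big[\max_i\operatorname{dist}(\lambda_i,\Lambda)^2\,\Big|\,Y,Y'\Big]\le C(\delta_*+1/n).\tag{A.7}$$

Lemmas A.2 and A.3 give $\mathbb E\delta_*\le C(p\sqrt K+K)/n$. ∎

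### A.4 Proofs of Theorems 2.1 and 2.2

*Upper bounds.* If $p>n$ or $n<25$, the zero estimator suffices. Otherwise, Theorem 3.1 and (3.5) bound the risk by
$$C\{\mathbb Ee(\Lambda)^2+(p+K)/n+K^{-2\beta}\}.$$
We return only the lags $\ell\le n$. This costs $O(n^{-2})$, because $\psi_i'$ and $(1/\psi_i)'$ are bounded in $L^2$ of the circle.

For Theorem 2.1, take
$$K=\big\lfloor\min\{n^{1/(2\beta+1)},(n/p)^{1/(2\beta)}\}\big\rfloor,$$
and let $\Lambda$ be a $\sqrt{p/n}$-net of the ball of radius $2L^2$ in $\mathbb R^K$. The net can be chosen of bounded size if $p/n$ is bounded away from zero.

For Theorem 2.2, take
$$K=\big\lfloor\min\{n^{1/(2\beta+1)},(n/p)^{2/(4\beta+1)}\}\big\rfloor$$
and the grid of Theorem 4.1. Both choices satisfy $pK^2\le n$ and give the stated rates.

*Lower bound.* Consider Gaussian moving averages of finite order with $\Sigma=I$ and $\sum_{\ell\ge1}\|A_\ell\|\le1/2$. The covariance of the sample is $\mathbf T\mathbf T^\top$ for a block Toeplitz matrix $\mathbf T$, and its spectrum lies in $[1/4,9/4]$. The Kullback–Leibler divergence between two such models is therefore at most

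$$C\|\mathbf T\mathbf T^\top-\mathbf T'\mathbf T'^\top\|_F^2\le Cn\sum_\ell\|A_\ell-A'_\ell\|_F^2.\tag{A.8}$$

We treat the moving-average target first, using Assouad's lemma and Fano's inequality (Tsybakov, 2009, Chapter 2). Let $c_1>0$ be a sufficiently small constant.

First take the $A_\ell$ diagonal, with entries $\pm c_1/\sqrt n$ for $1\le\ell\le K=\lfloor n^{1/(2\beta+1)}\rfloor$. These models lie in $\mathcal P_\beta$. By (A.8), changing one of the $pK$ signs costs divergence at most $Cc_1^2$. Assouad's lemma gives a lower bound of order $K/n\asymp n^{-2\beta/(2\beta+1)}$. This also accounts for the term $p/n$ when $p$ is bounded.

For large $p$, at least half of the symmetric sign matrices have norm at most $C\sqrt p$. A Hamming ball whose radius is one quarter of the number of free entries contains a fraction at most $e^{-p^2/C}$ of all symmetric sign matrices. Greedy selection and rescaling thus give $e^{p^2/C}$ symmetric matrices $W$ with $\|W\|\le1$ and mutual squared Frobenius distances at least $p/C$.

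Use the MA(1) models with $A_1=c_1\min\{1,\sqrt{p/n}\}\,W$. They lie in $\mathcal P_\beta$, and their divergences are at most $Cc_1^2p^2$. Fano's inequality gives a lower bound of order $\min\{1,p/n\}$.

For the other targets, note that any two models in $\mathcal P_\beta$ satisfy
$$\|\Theta-\Theta'\|_{\rm av}^2=\frac1p\sum_{i,j}(u_i^\top u'_j)^2\,|\Phi(\gamma_i)-\Phi(\gamma'_j)|^2 .$$
The scalar moving-average parameters are Lipschitz functions of the autocovariances, by Section 3. They are also Lipschitz functions of the autoregressive parameters, since the two generating functions are bounded reciprocals of each other. The moving-average distance is hence at most $C$ times either of the other two distances. Projecting an estimator onto the finite families above transfers both lower bounds. ∎

### A.5 Proof of Theorem 2.3

Suppose that such an estimator exists. We may assume $\varepsilon<(1-a)/(4\beta+1)$. We construct a test for a planted clique. Constants may now also depend on $a$ and $\varepsilon$.

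The conversion to Gaussian variables, the cloning and the random rotation below follow Ma and Wu (2015) and Brennan, Bresler and Huleihel (2018). The validation of an estimator on a second sample follows Gao, Ma and Zhou (2017).

*Choice of parameters.* For a large integer $d_0$, put
$$d_1=\lceil ad_0\rceil-1,\qquad d_3=\Big\lfloor\frac{2(1-a)d_0}{4\beta+1}\Big\rfloor,\qquad d_2=d_0-d_3,\qquad d=d_1+d_2+d_3 .$$
Given a $d$-uniform hypergraph on $V$ vertices, let $N=\lfloor V/d\rfloor$, $N_i=N^{d_i}$, $n=N_2N_3$ and $p=\lfloor n^a\rfloor$. For large $V$,
$$n^a/N\le N_1\le p/2,\qquad n^{2(1-a)/(4\beta+1)}/N\le N_3\le n^{2(1-a)/(4\beta+1)}.$$
Define
$$\rho^2=(\log N)^{-4}\,\frac{N_1\sqrt{N_3}}n\,(N_1^2N_2^2N_3)^{\alpha-1/2}.$$
We have $N=n^{1/d_0}$ and $N_1^2N_2^2N_3\le n^4$. We can therefore fix $d_0$ large and $\alpha<1/2$ close to $1/2$ so that, for large $V$,

$$\rho^2\ge(p/n)^{4\beta/(4\beta+1)}n^{-\varepsilon/2},\qquad n\rho^2/p\ge n^{\varepsilon/2},\qquad N_3^{2\beta}\rho^2\to0.\tag{A.9}$$

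In particular, the assumed estimator has risk $o(\rho^2)$.

Fix $d$ disjoint groups of $N$ vertices, and let $\kappa=\lfloor V^\alpha\rfloor$. Under $H_1$, with probability tending to one, every group contains between $\kappa/(2d)$ and $\kappa$ clique vertices. We condition on this event.

Keep only the hyperedges with one vertex in each group. Combining $d_1$, $d_2$ and $d_3$ of the indices gives an $N_1\times N_2\times N_3$ array of independent fair bits. Under $H_1$, the entries in a box $S_1\times S_2\times S_3$ are instead equal to one, and $|S_i|\asymp N_i^\alpha$.

*Step 1: Gaussian arrays.* Put $x=1/\log N$. Let $f_1$ be the $\mathcal N(x,1)$ density conditioned on $(-\infty,1/(2x)]$, and let $f$ be the standard normal density. For large $N$ we have $f_1\le2f$, so $f_0=2f-f_1$ is a density.

Replace each bit $b$ by a draw from $f_b$, using rejection sampling. Fair bits become exactly standard normal. Each planted entry is within total variation distance $e^{-(\log N)^2/C}$ of $\mathcal N(x,1)$.

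Add and subtract a fresh standard Gaussian array, and divide by $\sqrt2$. Up to total variation $o(1)$, this gives two arrays that are independent given the clique. Their entries are independent Gaussians of variance one, with mean $x/\sqrt2$ on the box and mean zero elsewhere.

*Step 2: stationary series.* We process the two arrays independently. Put $p_1=\lfloor p/2\rfloor$ and $q=p-p_1+1$. Pad each $N_1\times N_2$ slice with fresh standard normal entries to size $q\times2N_2$. Slice $k$ then has mean $\omega\mathbf 1\{k\in S_3\}uw^\top$, where $u,w$ are unit vectors and $\omega^2=x^2|S_1||S_2|/2$. Under $H_0$ we set $\omega=0$.

Let $\theta_s=\pi(s-\frac12)/n$ for $1\le s\le n$. Assign two columns of slice $k$ to each $\theta_s$ with $(k-1)N_2<s\le kN_2$. Fix a nonzero smooth function $\varphi$ with values in $[0,1]$ and compact support in $(0,1)$. Put $\varphi_k(\theta)=\varphi(N_3|\theta|/\pi-k+1)$ for $|\theta|\le\pi$.

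Multiply slice $k$ on the right by an independent Haar orthogonal matrix. This replaces $w$ by a uniform unit vector $w_k$ that is independent of the noise. Draw $\chi_k^2$ from the chi-squared law with $2N_2$ degrees of freedom. Multiply each column assigned to $\theta_s$ by
$$c_s=\min\{1,\chi_k/(2\sqrt{N_2})\}\,\varphi_k(\theta_s)^{1/2},$$
and add independent Gaussian noise of covariance $(1-c_s^2)I$.

The vector $\chi_kw_k$ is standard Gaussian. The probability that some $\chi_k^2$ exceeds $4N_2$ is at most $N_3e^{-N_2/C}$. Up to this error, all columns are independent given the clique, and the two columns $y_s,y'_s$ at frequency $\theta_s$ have law
$$\mathcal N\big(0,I+h(\theta_s)uu^\top\big),\qquad h=\frac{\omega^2}{4N_2}\sum_{k\in S_3}\varphi_k .$$

Write $h(\theta)=\sum_{\ell\in\mathbb Z}g_\ell e^{\mathrm i\ell\theta}$, and let $H^\beta$ denote the periodic Sobolev space. Under $H_1$, substitution gives $\|h\|_2\asymp\rho$. The bumps have disjoint supports, so $\|h^{(j)}\|_2\le C_jN_3^j\|h\|_2$ for each integer $j$. Interpolation, (A.9) and Cauchy–Schwarz then give

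$$\|h\|_{H^\beta}\le CN_3^\beta\rho\to0,\qquad\sum_{|\ell|\ge m}|g_\ell|\le C_j\sqrt n\,N_2^{-j}\quad\text{for every }j\ge1,\tag{A.10}$$

where $m=\lfloor n/5\rfloor$ as before.

Form the series
$$x_t=n^{-1/2}\sum_{s=1}^n\big(y_s\cos t\theta_s+y'_s\sin t\theta_s\big),\qquad t=1,\dots,n.$$
Its covariance at lag $|\ell|<n$ is
$$\mathbf 1\{\ell=0\}I+\sum_{j\in\mathbb Z}(-1)^jg_{\ell+2nj}\,uu^\top .$$
By (A.10), the terms with $j\ne0$ are smaller than any power of $1/n$. The Gaussian divergence formula and Pinsker's inequality show that the series is within total variation $o(1)$ of a stationary Gaussian series with spectral density $I+h(\theta)uu^\top$.

We may thus analyze the test as if we had two exactly stationary series $x$ and $x'$ of this form, independent given $(u,h)$. Under $H_0$ they are independent white noises.

*Step 3: hiding the planted direction among others.* The loss averages over $p$ directions, so an accurate estimator could ignore any single one. We prevent this by making the planted direction exchangeable with many others.

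Simulate independent functions $h_2,\dots,h_{p_1}$ from the law that $h$ has under $H_1$. Append to $x$ independent scalar Gaussian series with spectral densities $1+h_j$. Multiply the resulting $p$-dimensional series by an independent Haar orthogonal matrix $O$, and apply the estimator.

Under $H_1$, its input has spectral density
$$I+\sum_{j=1}^{p_1}h_j(\theta)u_ju_j^\top,\qquad h_1=h,\quad u_1=O\binom u0 .$$
The frame $(u_j)$ is uniform and independent of the i.i.d. functions $h_j$. The pairs $(u_j,h_j)$ are therefore exchangeable jointly with the estimator's output.

We check that the input lies in $\mathcal P_\beta$. Let $c_\ell$ now denote the Fourier coefficients of $\log(1+h_j)$, and put $F(\zeta)=\sum_{\ell\ge1}c_\ell\zeta^\ell$. Since $H^\beta$ is a Banach algebra, (A.10) implies $c_0\to0$ and $\|F\|_{H^\beta}\to0$. Hence $\psi_j=e^{c_0/2+F}$ satisfies A.3 for large $V$.

Moreover, with errors measured in $L^2$ of the circle,
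$$\log(1+h_j)=h_j+o(\rho),\qquad e^{c_0}=1+c_0+o(\rho),\qquad e^{\pm F}=1\pm F+o(\rho).$$
All three targets therefore satisfy $\|\Theta-\Gamma\|_{\rm av}=o(\rho)$, uniformly over the construction. Whichever target is estimated, we conclude that under $H_1$

$$\mathbb E\|\hat\Theta-\Gamma\|_{\rm av}^2=o(\rho^2).\tag{A.11}$$

*Step 4: the test.* Let $W_\ell$ be the upper left $q\times q$ block of $O^\top(\hat\Theta_\ell-\mathbf 1\{\ell=0\}I)O$, and put $\nu^2=\sum_{0\le\ell<m}\|W_\ell\|_F^2$. Using the second series, compute
$$Z=\frac{\sqrt n}\nu\sum_{\ell=0}^{m-1}\Big\langle W_\ell,\ \frac1m\sum_{t=1}^mx'_{t+\ell}x_t'^\top-\mathbf 1\{\ell=0\}I\Big\rangle_F ,$$
with $Z=0$ if $\nu=0$. Reject $H_0$ when $Z>\log n$.

Condition on $(u,h)$ and on the matrices $W_\ell$. If $\nu>0$, then $Z$ is a constant plus a Gaussian quadratic form. Its coefficient matrix has squared Frobenius norm $n/m$, and the Gaussian vector has covariance at most $2I$. The conditional variance is therefore at most $C$ under both hypotheses.

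Under $H_0$ the conditional mean is zero. Under $H_1$ it is
$$\frac{\sqrt n}\nu\sum_{\ell=0}^{m-1}g_\ell\,u^\top W_\ell u .$$
Exchangeability and (A.11) give
$$\mathbb E\sum_{\ell\ge0}(u^\top W_\ell u-g_\ell)^2=\frac1{p_1}\mathbb E\sum_{j\le p_1}\sum_{\ell\ge0}\{u_j^\top(\hat\Theta_\ell-\Gamma_\ell)u_j\}^2=o(\rho^2).$$
By (A.10), $\sum_{0\le\ell<m}g_\ell^2\asymp\rho^2$. By (A.11), $\nu^2\le Cp\rho^2$ with probability tending to one.

Hence, with probability tending to one, the conditional mean under $H_1$ is at least $\rho\sqrt{n/p}/C\ge n^{\varepsilon/4}/C$. Chebyshev's inequality shows that both error probabilities tend to zero. The test runs in time polynomial in $V$, which contradicts the conjecture. ∎

### A.6 Proof of Proposition 5.1

By Lemma A.1, $W=Y_0^{-1/2}$ exists with probability tending to one, and $\|W-I\|=O_P(\sqrt{p/n})$. We have $S^{-1/2}\Omega=OW$ for an orthogonal matrix $O$. The bounds (A.4) and (A.7) hold for every realization of the data and are invariant under orthogonal conjugation. We may therefore regard the inputs as the tuples $WYW$ and $WY'W$.

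Recall $\varrho$ from (A.2). It is the operator norm of the stacked matrices, so $\varrho(BEB')\le\|B\|\varrho(E)\|B'\|$. We have $\varrho(R)\le C$, while $\varrho(E)$ and $\varrho(E')$ are $O_P(\sqrt{Kp/n})=O_P(1)$. Thus
$$\varrho(WYW-Y)+\varrho(WY'W-Y')=O_P(\sqrt{p/n}).$$

For symmetric tuples, $\sigma(F)\le\varrho(F)$ and $\tau(F,F')\le2\varrho(F)\varrho(F')$. The errors $WYW-R$ and $WY'W-R$ consequently still satisfy
$$\bar\sigma^2=O_P\big((p+K)/n\big),\qquad\delta_*=O_P\big((p\sqrt K+K)/n\big).$$
By (A.4), (A.7) and (3.5), the output $\hat\Gamma$ for these inputs has the claimed error.

Finally, $\Omega^{-1}\hat\Gamma^\circ\Omega^{-\top}=W^{-1}\hat\Gamma W^{-1}$. This differs from $\hat\Gamma$ by $O_P(\sqrt{p/n})$ in $\|\cdot\|_{\rm av}$. ∎
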